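\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An angle-sum proof of an inequality for circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parrilo and Peretz established an inequality among three triangles by
means of a computer-generated sum of squares decomposition. We prove
it by hand in a few lines. The only inequality used is the concavity
of the arctangent, applied to the angles at a vertex and then to the
angles at the incenter.
\end{abstract}

\section{Introduction}

Take two triangles, with sides $X,Y,Z$ and $U,V,W$, and form a third
one by adding the lengths of corresponding sides. Let
$\alpha,\beta,\gamma$ be the angles opposite to $Z$, $W$ and $Z+W$ in
the respective triangles. This note gives a short proof that
\begin{equation}
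\alpha\,(X+Y-Z)+\beta\,(U+V-W)\le\gamma\,\bigl((X+U)+(Y+V)-(Z+W)\bigr).
\label{eq:main}
\end{equation}
The inequality is due to Parrilo and Peretz \cite{PP}. It comes from a
fixed-point approach to circle packings, where it shows that a variant
of Thurston's relaxation mapping is super-additive. Their proof passes
through several changes of variables to a polynomial of degree 20 with
123 terms, which is then written as a sum of five squares with the
help of semidefinite programming.

We work instead with the inradii $r,s,t$ of the three triangles.
Jensen's inequality for the arctangent reduces (\ref{eq:main}) to
$r+s\le t$. The same inequality, with its two variables interchanged,
then proves $r+s\le t$, because the angles around an incenter add up
to $2\pi$. There is no polynomial certificate to verify, and we do not
even need a formula for the inradius.

The ingredients have a history. A reduction by Jensen's inequality is
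also the first step of \cite{PP}; ours corresponds to taking
$f(x)=x/\sqrt{1+x^2}$ in their Lemma~1, where they take $f(x)=1-1/x$.
The inequality $r+s\le t$ was proved by Wu \cite{Wu}, who quotes
(\ref{eq:main}) as motivation. (We have seen only the abstract and the
opening of that article, which announce no new proof of
(\ref{eq:main}).) It can also be deduced from Heron's formula and the
Marcus--Lopes inequality \cite{ML}. Describing an inradius by a sum of
angles is standard for primal-dual circle packings \cite{BS,FR} and
for circumscribed polygons \cite{BuS}. Our contribution is the
observation that this description lets one elementary lemma do all the
work. No result from these papers is assumed below.

\section{The super-additivity of arc lengths}

The main theorem of \cite{PP} reads as follows.

\begin{theorem}
For all positive $R,a,b,S,c,d$,
\begin{multline*}
R\arcsin\sqrt{\frac{ab}{(R+a)(R+b)}}+S\arcsin\sqrt{\frac{cd}{(S+c)(S+d)}}\\
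\le (R+S)\arcsin\sqrt{\frac{(a+c)(b+d)}{(R+S+a+c)(R+S+b+d)}}.
\end{multline*}
\end{theorem}
We shall look at its terms in two ways.

\medskip\noindent
{\bf (I)} Let $T(R,a,b)$ be the triangle with sides $X=R+a$, $Y=R+b$,
$Z=a+b$. Every triangle has this form, and its vertices are the
centers of three externally tangent circles of radii $R,a,b$. If
$\alpha$ is the angle opposite to $Z$, the law of cosines
$Z^2=(X-Y)^2+4XY\sin^2(\alpha/2)$ gives
$$
\frac{\alpha}{2}=\arcsin\sqrt{\frac{ab}{(R+a)(R+b)}}.
$$
So the first term in Theorem~1 is $R\alpha/2$, half the length of the
arc of the first circle between its points of tangency. As $X+Y-Z=2R$,
the theorem is (\ref{eq:main}) divided by $4$.

\medskip\noindent
{\bf (II)} Let $r$ be the inradius of $T(R,a,b)$. The tangent segments
from the vertices to the incircle have lengths $R,a,b$. Join the
incenter to the vertices and to the points where the incircle touches
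the sides. This produces three pairs of congruent right triangles,
with legs $(R,r)$, $(a,r)$ and $(b,r)$. At the first vertex we read
off
\begin{equation}
\frac{\alpha}{2}=\arctan\frac{r}{R},
\label{eq:vertex}
\end{equation}
and since the six angles at the incenter make a full turn,
\begin{equation}
\arctan\frac{R}{r}+\arctan\frac{a}{r}+\arctan\frac{b}{r}=\pi.
\label{eq:center}
\end{equation}

\section{Reducing to the inradii}

For $x,y>0$ put
$$
g(x,y)=x\arctan\frac{y}{x}.
$$
Our only tool is the following familiar form of Jensen's inequality.

\begin{lemma}
If $x,y,u,v>0$, then $g(x,y)+g(u,v)\le g(x+u,y+v)$.
\end{lemma}
{\bf Proof.}
The arctangent is concave on $(0,\infty)$, since its derivative
decreases there. Hence
$$
\frac{x}{x+u}\arctan\frac{y}{x}+\frac{u}{x+u}\arctan\frac{v}{u}
\le\arctan\frac{y+v}{x+u}.
$$
Now multiply by $x+u$. $\Diamond$

\medskip
Let $r,s,t$ be the inradii of $T(R,a,b)$, $T(S,c,d)$ and
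$T(R+S,a+c,b+d)$. By (I) and (\ref{eq:vertex}), Theorem~1 asserts that
$$
g(R,r)+g(S,s)\le g(R+S,t).
$$
By Lemma~1 the left side is at most $g(R+S,r+s)$. Since $g$ is
increasing in its second variable, all that remains is the next lemma.

\begin{lemma}
The three inradii satisfy $r+s\le t$.
\end{lemma}

\section{Sums of angles}

So far the inradius has been the second variable of $g$. We now make
it the first.

\medskip\noindent
{\bf Proof of Lemma 2.}
For the first two triangles, (\ref{eq:center}) says that
\begin{align*}
\pi r&=g(r,R)+g(r,a)+g(r,b),\\
\pi s&=g(s,S)+g(s,c)+g(s,d).
\end{align*}
Add the two lines, apply Lemma~1 to each column, and divide by $r+s$:
$$
\pi\le\arctan\frac{R+S}{r+s}+\arctan\frac{a+c}{r+s}+\arctan\frac{b+d}{r+s}.
$$
The right side is a strictly decreasing function of the common
denominator. By (\ref{eq:center}) for the third triangle, it equals
$\pi$ when that denominator is $t$. Therefore $r+s\le t$. This proves
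Lemma~2, and with it Theorem~1. $\Diamond$

\bigskip
We end with three stronger conclusions, none of which is needed for
the proof above.

\medskip\noindent
{\bf Equality.}
Since the arctangent is strictly concave, Lemma~1 is strict unless
$y/x=v/u$. Equality in Theorem~1 forces $r+s=t$, hence equality in all
three columns, and hence $(R,a,b)/r=(S,c,d)/s$. Conversely,
proportional triples make the three arcsines equal. Thus equality
holds exactly when $(R,a,b)$ and $(S,c,d)$ are proportional.

\medskip\noindent
{\bf Polygons.}
The number of columns played no role. Suppose that three convex
$n$-gons, each circumscribed about a circle, have tangent lengths
$x_i$, $y_i$, $x_i+y_i$ and angles $\alpha_i$, $\beta_i$, $\gamma_i$
at their $i$th vertices. Then (\ref{eq:vertex}) holds at each vertex
and (\ref{eq:center}) holds with $n$ terms, so the same proof gives
$x_i\alpha_i+y_i\beta_i\le(x_i+y_i)\gamma_i$ for every $i$.

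\medskip\noindent
{\bf The auxiliary inequality of \cite{PP}.}
The sum of squares in \cite{PP} serves to prove a statement that
implies Theorem~1, namely that $R/(1-\sigma)$ is super-additive in
$(R,a,b)$, where $\sigma=\sin(\alpha/2)$. This can be recovered from a
standard argument on positive definite matrices. Subtracting the
linear function $R$, we must show that $\rho=R\sigma/(1-\sigma)$ is
super-additive. The matrix
$$
M(R,a,b;\lambda)=
\begin{pmatrix}
R+2\lambda&\lambda&\lambda\\
\lambda&a&\lambda\\
\lambda&\lambda&b
\end{pmatrix}
$$
satisfies $R\det M=ab(R+\lambda)^2-(R+a)(R+b)\lambda^2$. For
$\lambda\ge0$ it is therefore singular exactly when
$\lambda/(R+\lambda)=\sigma$, that is, when $\lambda=\rho$. It is
positive definite at $\lambda=0$, and so by continuity for
$0\le\lambda<\rho$. Let $\rho_1,\rho_2,\rho_3$ be the values of $\rho$
for our three triangles. For $0\le\tau<1$, the sum
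$$
M(R,a,b;\tau\rho_1)+M(S,c,d;\tau\rho_2)
=M\bigl(R+S,a+c,b+d;\tau(\rho_1+\rho_2)\bigr)
$$
is positive definite, so $\rho_3\ne\tau(\rho_1+\rho_2)$. Hence
$\rho_3\ge\rho_1+\rho_2$.

\end{document}
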